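\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{def*}{Definition}
\newtheorem*{rems*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Twisted cylinders and Euclidean factors]{Twisted cylinders and Euclidean factors\\ in nonnegative curvature}
\author{Claude}
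\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a compact $n$-manifold with nonnegative sectional curvature
contains an open set covered by a Riemannian product $N^k\times\R^{n-k}$,
then its universal cover splits off a Euclidean factor of dimension $n-3k$.
Nothing further is assumed outside of this set, and the bound is attained by
products of 3-spheres. It follows that the same splitting holds if the Ricci
tensor has rank at most $k$ everywhere. When the curvature operator is
nonnegative we improve this last statement to the optimal dimension
$n-3\lfloor k/2\rfloor$.
\end{abstract}
\maketitle

A \emph{twisted cylinder of codimension $k$} is a quotient
$(N^k\times\R^{n-k})/G$ of a Riemannian product by a group of isometries
acting freely and properly discontinuously. The factor $N$ need not be
complete, and may be an arbitrarily small ball. Such cylinders are the pieces
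of Gromov's graph manifolds \cite{Gr}, and they tend to appear when the
curvature tensor of a compact manifold has a kernel. Florit and Ziller
\cite{FZ1} showed that if this kernel has codimension at most two, then each
component of the set of nonflat points is a twisted cylinder. In nonpositive
curvature, Guler and Zheng \cite{GZ} proved the corresponding result in any
codimension, on the set where the Ricci tensor has maximal rank; see
\cite{KLW} for a recent application.

The graph manifolds show that, in nonpositive curvature, such a local product
structure need not lead to a global one. In nonnegative curvature there is
much less room. Florit and Ziller proved in \cite{FZ2} that if a compact
nonnegatively curved manifold is a \emph{geometric graph manifold}, that is, a
locally finite union of cylinders of codimension two glued along flat totally
geodesic hypersurfaces, then its universal cover splits off $\R^{n-3}$. Their
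proof uses that the cylinders fill the manifold, and goes by showing that
there are at most two of them, separated by a single smooth wall.

\medskip
Our main result is that one cylinder is enough, in any codimension and however
thin it may be.

\begin{main}\label{A}
Let $M^n$ be a compact Riemannian manifold with nonnegative sectional
curvature. If an open subset of $M^n$ is isometric to a twisted cylinder of
codimension $k$, then the universal cover of $M^n$ splits off isometrically a
Euclidean factor of dimension at least $n-3k$.
\end{main}

This is optimal for all $n\ge 3k$. To see it, write $\Sph^3$ as the union of
two product solid tori $D^2\times S^1$, where $D^2$ has nonnegative curvature
and a flat collar. The resulting metric contains a product $I\times T^2$.
Hence the simply connected manifold $(\Sph^3)^k$ contains $I^k\times T^{2k}$,
and one can further multiply by a flat torus. The curvature assumption is
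essential, since every $n$-manifold has a metric containing $I\times T^{n-1}$.

\begin{cor*}
If a compact nonnegatively curved manifold $M^n$ with finite fundamental group
contains an open set isometric to the product of a manifold with a flat torus
$T^r$, then $r\le 2n/3$.
\end{cor*}

The same constant appears in the maximal symmetry rank conjecture for
isometric torus actions, as formulated in \cite{ES}. Here, however, the torus
acts only on a small open set, and $M^n$ may have no isometries at all.

\medskip
In nonnegative curvature the kernel of the curvature tensor is that of the
Ricci tensor. Thus the conullity is the rank of the Ricci tensor, and we
obtain:

\begin{main}\label{B}
Let $M^n$ be compact with nonnegative sectional curvature, and suppose that
its Ricci tensor has rank at most $k$ everywhere. Then the universal cover of
$M^n$ splits off a Euclidean factor of dimension at least $n-3k$. In
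particular, if $\pi_1(M^n)$ is finite, the Ricci tensor has rank at least
$n/3$ somewhere.
\end{main}

Splitting theorems for constant conullity two, and for constant conullity
three in dimension four, are found in \cite{Br,GG}. When the rank is allowed
to vary we know of no earlier bound in terms of $k$. We do not expect the
constant in Theorem~\ref{B} to be the best one, and we can determine the best
one only under a stronger curvature condition.

\begin{main}\label{C}
Let $M^n$ be compact with nonnegative curvature operator, and suppose that its
Ricci tensor has rank at most $k$ everywhere. Then its universal cover is
isometric to $Q^q\times\R^{n-q}$, with $Q$ compact and
$q\le 3\lfloor k/2\rfloor$. If equality holds, $Q$ is diffeomorphic to a
product of 3-spheres.
\end{main}

Products of the above metric on $\Sph^3$ realize equality. For $k\le3$ the two
curvature conditions agree, so the splitting theorem in \cite{FZ2} holds for
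all compact nonnegatively curved manifolds of conullity at most three, whether
or not they are geometric graph manifolds.

\medskip
To prove Theorem~\ref{A} we extend the cylinder as far as possible. The
maximal extension is convex, and the distance to its boundary is concave, by
the argument of Cheeger and Gromoll \cite{CG}. The boundary need not be
smooth, and the main point is to show that, at suitable boundary points, all
but one of the Euclidean directions extend further. For this we produce by a
mountain pass argument a long geodesic that bounces off the boundary at a
grazing angle, and count parallel fields along it in the spirit of Frankel
\cite{Fr} and Wilking \cite{Wi}. Struwe's monotonicity trick \cite{St} keeps
its endpoint under control. Discarding one direction at a time, we then obtain
vectors in $\R^k$ whose mutual angles are at least almost right, and there can
be only $2k$ of these. This last count is modeled on the bound for the number
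of boundary strata of a nonnegatively curved Alexandrov space; see \cite{Wo}.

\medskip
Section~\ref{prelim} establishes the convexity properties of maximal
cylinders. The mountain pass argument occupies Section~\ref{pass}, and
Theorem~\ref{A} is deduced from it in Section~\ref{proofA}. Theorems~\ref{B}
and~\ref{C} are proved in Section~\ref{ricci}.

\section{Preliminaries}\label{prelim}

Throughout, $M^n$ is smooth, compact, connected and nonnegatively curved. We
write $K(X,Y)=\la R(X,Y)Y,X\ra$. Since $K\ge0$, the equation $K(X,Y)=0$ implies
$R(X,Y)Y=R(Y,X)X=0$. Fix $r_0>0$ smaller than the injectivity radius and than
$\pi/(2\sqrt\kappa)$, where $\kappa>0$ is an upper bound for the curvature.
Vectors, subspaces and frames are always moved along curves by parallel
transport, and keep their names.

A map $h$ from a strip in $\R^2$ to $M$ is \emph{affine} if $\partial_th$ and
$\partial_sh$ are parallel along $h$. We say that $X$ \emph{slides} along a
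geodesic $\sigma$ if $h(t,s)=\exp_{\sigma(t)}(sX)$, $s\in\R$, is affine. This
is a closed condition. We will often use \emph{Berger's comparison theorem}
(see \cite[Chapter 1]{CE}): if $Y$ is parallel along a curve $c$ and
$|Y|\le r_0$, then $c_1=\exp Y$ satisfies $|c_1'|\le|c'|$. Equality holds at
$t$ if and only if the Jacobi field $\partial_t\exp(\tau Y)$, $0\le\tau\le1$,
is parallel in $\tau$. If $c$ is a geodesic and equality holds for all $t$,
then the strip between $c$ and $c_1$ is affine.

\begin{def*}
A subspace $V\subset T_pM$ of dimension $m\ge1$ is \emph{split} if there is a
Riemannian manifold $B$ and a local isometry $B\times\R^m\to M$ whose
differential at some point takes $\R^m$ onto $V$. A nonzero vector is split if
its span is.
\end{def*}

These local isometries serve as charts on the set $\cO$ of orthonormal
$m$-frames that span split subspaces. They make each component of $\cO$ a
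Riemannian manifold, on which $\R^m$ acts isometrically by translations. The
projection $\cO\to M$ is a local isometry, and a curve lifts to $\cO$ precisely
when $V$ stays split along it. So staying split is an open condition on curves.
Moreover, the vectors of $V$ slide along any geodesic along which $V$ stays
split.

Let $f(V)\in[0,\infty]$ be the infimum of the lengths of curves starting at $p$
along which $V$ does not stay split. Thus $f(V)>0$ if and only if $V$ is split,
and $f$ is 1-Lipschitz under parallel transport. If $f(V)=\infty$, the
corresponding component of $\cO$ is complete and covers $M$, so that the
universal cover of $M$ splits off $\R^m$. If $0<f(V)<\infty$, the proof of the
Hopf--Rinow theorem in $\cO$ shows that the infimum is attained by a unit speed
geodesic. We call it a \emph{realizing geodesic}, and its initial vector a
\emph{realizing direction}.

\begin{lem}\label{ext}
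Suppose that $X$ slides along $\sigma\colon[0,1]\to M$ and is split at
$\sigma(0)$. Then $X$ is split at $\sigma(t)$ for all $t<1$.
\end{lem}
\begin{proof}
Replacing $\sigma$ by another segment in the strip, and working on short
overlapping pieces, we can assume that $X$ is a unit vector orthogonal to
$\sigma'$ and that $|\sigma'|<r_0$. Let $b(s)=\exp_{\sigma(1)}(sX)$ and
$v_0=-\sigma'(1)$, and put $c_v(s)=\exp_{b(s)}v$ for $v\perp X$ in a small ball
$B_0$ around $v_0$. The geodesic $c_{v_0}$ is the axis of a chart $B\times\R$.
Since $M$ is compact, $c_v$ is uniformly close to it, and so lifts to this
chart. Write its $\R$-coordinate as $s+x_v(s)$, and let $\partial$ be the unit
field tangent to $\R$.

The function $x_v$ is bounded, has bounded second derivative, and is
nonincreasing by Berger's theorem. Hence $x_v'\to0$, and $c_v'-\partial\to0$,
as $s\to\pm\infty$. Along $\tau\mapsto\exp_{b(s)}(\tau v)$ consider the Jacobi
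fields with $J(0)=X$, $J'(0)=0$, and $J_w(0)=0$, $J_w'(0)=w\perp X$. Since
$J(1)=c_v'$, the equality case in Berger's theorem and compactness give that
$J'\to0$ uniformly in $\tau$. The Wronskian of $J$ and $J_w$ vanishes, so
$$
\la J_w,J\ra'=2\la J_w,J'\ra .
$$
Therefore the derivative of $x_v(s)$ with respect to $v$ in the direction $w$,
which is $\la J_w(1),\partial\ra$, tends to zero boundedly. As $x_{v_0}=0$, we
conclude that $x_v(s)\to0$ at both ends. Being monotone, $x_v$ vanishes. So $J$
is always parallel, and orthogonal to all $J_w$.

Let $C=\{\tau v:0<\tau<1,\ v\in B_0\}$. We have shown that
$(v,s)\mapsto\exp_{b(s)}v$ induces on $C\times\R$ a metric of the form
$g_s+ds^2$. The shape operators $S$ of the slices satisfy $S'+S^2\le0$ on all
of $\R$, and hence vanish. The metric is thus a product, and $X=\partial_s$ at
the interior points of $\sigma$.
\end{proof}

\begin{lem}\label{convex}
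If $X$ stays split along a curve $\beta$ of length less than $r_0$, then it
stays split along the minimal geodesic with the same endpoints, and the two
parallel transports of $X$ agree.
\end{lem}
\begin{proof}
The set of $s$ for which this holds for $\beta|_{[0,s]}$ is open. At a limit
value the transports agree and $X$ slides along the minimal geodesic. So the
set is closed by Lemma~\ref{ext}.
\end{proof}

The next proof follows that of Theorem 1.10 in \cite{CG}.

\begin{lem}\label{concave}
Let $X$ be split at $p$, and let $\sigma$ be a realizing geodesic, of length
$\rho$ and with $\sigma'(0)=v$. Let $c$ be a geodesic through $p=c(0)$ along
which $X$ stays split. Then $f(X)$ is concave along $c$, and
$$
f(X)|_{c(s)}\le\rho-s\la c'(0),v\ra .
$$
If $c$ is defined on all of $\R$, then $f(X)$ is constant along it,
$c'(0)\perp v$, and $c'(0)$ slides along $\sigma$.
\end{lem}
\begin{proof}
Write $c'(0)=w+\lambda v$ with $w\perp v$, and put
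$\sigma_s(t)=\exp_{\sigma(t)}s(w+(1-t/\rho)\lambda\sigma')$. We claim that, for
small $|s|$, the vector $X$ does not stay split along $\sigma_s$.

Suppose that it does. Let $z=\sigma(\rho)$ and $y=\sigma(\rho-\delta)$, for a
fixed $\delta<\min\{\rho,r_0/10\}$. If $|s|$ is small, $X$ stays split along a
curve of length less than $2\delta$ from $y$ to $\exp_z(sw)$, and hence also to
$q=\exp_z(sw+\e\sigma'(\rho))$ for a small $\e>0$. Just after passing through
$z$, the geodesic from $q$ to $z$ meets a point $q'$ of the open ball of radius
$\delta$ around $y$. Since $f(X)=\delta$ at $y$, the vector $X$ stays split
along the segment $yq'$. By Lemma~\ref{convex} it stays split along $q'q$, and
then, by the same lemma, along $yz$. This is a contradiction.

The variation formulas now give
$f(X)|_{c(s)}\le L(\sigma_s)\le\rho-s\lambda+o(s^2)$. Such an estimate holds at
each point of $c$, which proves concavity and the inequality. If $c$ is
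complete, the positive concave function $f(X)$ is constant and $\lambda=0$.
Then $L(\sigma_s)\ge\rho$, so by Berger's theorem the $\sigma_s$ form an affine
strip of realizing geodesics for small $|s|$. A limit of realizing geodesics of
length $\rho$ along $c$ is again one, and so the strip continues for all $s$.
\end{proof}

We now pass from vectors to subspaces. A \emph{frame} is a linear isometry
$e\colon\R^n\to T_pM$, and we set $\pi(e)=p$. For $w\in\R^n$, let $e\cdot w$ be
the transport of $e$ along $\exp(t\,e(w))$, $0\le t\le1$. For a polygonal path
$\omega=(w_1,\dots,w_l)$ put $e\cdot\omega=e\cdot w_1\cdots w_l$. We identify
a subspace $V\subset\R^n$ with $e(V)$, and write $f_V(e)=f(e(V))$.

\begin{lem}\label{sub}
\begin{enumerate}[$(a)$]
\item If $V$ stays split along $\beta|_{[0,1)}$, then the vectors of $V$ which
are split at $\beta(1)$ form, together with $0$, a subspace. It is split unless
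it is zero.
\item If $V$ is split, $f(V)=\min\{f(X):0\ne X\in V\}$. Lemmas~\ref{convex}
and~\ref{concave} hold with $V$ in place of $X$.
\item If $0<\delta\le\min\{f_V(e),r_0\}$, the map $(a,y)\mapsto\pi(e\cdot
a\cdot y)$, for $a\in V$ and $y\in V^\perp$ with $|y|<\delta$, induces a
product metric.
\item $f_V$ is upper semicontinuous on the frame bundle.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $V$ is split and has a basis with $f(X_i)\ge\delta$, where
$\delta\le r_0$. By Lemma~\ref{concave} this inequality holds on the whole flat
$\exp V$. So each $X_i$ extends to a parallel field on the tube in $(c)$. Along
radial geodesics this is a Jacobi field with the same initial conditions as the
corresponding coordinate field on $V$. These coordinate fields are therefore
parallel, and the metric is a product. This proves $(c)$.

For $(a)$, choose a maximal independent set of vectors of $V$ that are split at
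$\beta(1)$, and apply the above to their span at $\beta(t)$, for $t$ close to
$1$. The resulting tube contains the rest of $\beta$.

By $(a)$, some vector of $V$ is not split at the end of a realizing geodesic of
$V$. This gives the formula in $(b)$, and shows that the geodesic is realizing
for that vector. The rest of $(b)$ follows from this and $(a)$.

Finally, suppose that $e_i\to e$ and $f_V(e_i)\ge\rho>0$. The conclusion of
$(c)$ passes to limits. Applying it at the end of any curve of length less than
$\rho$ we get $f_V(e)\ge\rho$.
\end{proof}

\begin{lem}\label{angle}
Let $V'\subset V$ be split subspaces at the same point, with realizing
directions $v'$ and $v$. Then $v'\perp V$ and $\la v,v'\ra\le f(V)/f(V')$.
\end{lem}
\begin{proof}
The subspace $V'$ stays split along all complete geodesics tangent to $V$. By
Lemma~\ref{concave}, each vector of $V$ is orthogonal to $v'$ and slides along
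the realizing geodesic of $V'$. By Lemmas~\ref{ext} and~\ref{sub}$(a)$, $V$ is
split at the points of this geodesic at distance $t<f(V')$. Hence
$0<f(V)-t\la v,v'\ra$ for all such $t$.
\end{proof}

A polygonal path $\omega$ is an \emph{exit path} for $V$ at $e$ if $V$ stays
split along it until, but not including, its endpoint. If $V$ stays split along
$\omega$, or $\omega$ is an exit path, then the same holds at $e\cdot a$ for
each $a\in V$, and
\begin{equation}\label{commute}
e\cdot a\cdot\omega=e\cdot\omega\cdot a,\qquad
f_W(e\cdot a\cdot\omega)=f_W(e\cdot\omega)\quad\text{for }0\ne W\subset V .
\end{equation}
Indeed, the first equation is clear in the charts, the second follows from
Lemma~\ref{concave}, and both extend to the end of an exit path by continuity.

\section{Crossing the boundary of a cylinder}\label{pass}

The goal of this section is to show that two Euclidean directions cannot be
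lost simultaneously along a whole piece of the boundary.

\begin{prop}\label{key}
Let $\Pi\subset\R^n$ be a plane and $e_0$ a frame with
$0<\rho:=f_\Pi(e_0)<r_0/4$. Then, at some frame in the closure of
$e_0\cdot\Pi$, there is an exit path for $\Pi$ of length less than $2\rho$ at
whose end some vector of $\Pi$ is still split.
\end{prop}

\emph{We assume for the rest of the section that this fails.}

\smallskip
Let $Z\in\Pi^\perp$ be a realizing direction at $e_0$, and fix a unit vector
$X\in\Pi$. Let $N$ be the ball of radius $\rho$ in $\Pi^\perp$, with the metric
for which the map in Lemma~\ref{sub}$(c)$ is a local isometry
$\Pi\times N\to M$. This metric extends smoothly to a larger ball. For a small
$\ell<\rho/2$ put $o=(\rho-\ell)Z\in N$, and let $\cH$ be the closure of
$e_0\cdot o\cdot\Pi$. Each $e\in\cH$ has the form $e'\cdot o$ with $e'$ in the
closure of $e_0\cdot\Pi$, and so determines a local isometry
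$\Psi_e\colon\Pi\times N\to M$. For $a\in\Pi$ and $u=u^\Pi+u^\perp\in\R^n$ with
$|u|<\ell$,
$$
\pi(e\cdot a\cdot u)=\Psi_e(a+u^\Pi,\exp_ou^\perp).
$$
Thus $u$ is a normal coordinate on $\Pi\times N$ centered at $(a,o)$.

Let $L(u)$ be the minimum of $d(o,z)+d(z,\exp_ou^\perp)$ over $z\in\partial N$,
with distances taken in the larger ball. If we rescale by $1/\ell$ and let
$\ell\to0$, the metric converges smoothly to a Euclidean one and $\partial N$
to the hyperplane $\la\cdot,Z\ra=1$. In the limit the minimum is unique and
nondegenerate for $|u|\le1/2$, so the rescaled $L$ converges in $C^2$ to
$|u^\perp-2Z|$. Furthermore, $L(0)=2\ell$ and $dL_0=-\la\cdot,Z\ra$. We can
therefore fix $\ell$ so small that
\begin{equation}\label{billiard}
\tfrac12L(u)^2\ge2\ell^2-2\ell\la u,Z\ra+\tfrac14|u^\perp|^2
\qquad\text{for }|u|\le\ell/2 .
\end{equation}
We also require that, for $1/8\le s\le1/4$, the function
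$$
\phi_s(u)=2\ell\la u,Z\ra-s|u|^2
$$
on the ball $|u|\le\ell/2$ in $\Pi\times N$ has Hessian at most $-1/8$, and
that the $N$-component of its gradient has length strictly between $\ell$ and
$3\ell$.

\smallskip
We next define the functional. Let $T$ be a large number, $m$ a large integer,
and
$$
P=\{x=(a,u,x_1,\dots,x_{m-1})\in\Pi\times\R^n\times M^{m-1}:|u|\le\ell/2\}.
$$
Given $e\in\cH$, put $x_0=\pi(e\cdot a)$ and $x_m=\pi(e\cdot(a+TX)\cdot u)$,
and set
$$
F_{e,s}(x)=\frac m2\sum_{i=1}^md(x_{i-1},x_i)^2-\frac{T^2}2-T\la u,X\ra+\phi_s(u).
$$
Once $T$ is fixed, we choose $m$ so that $d(x_{i-1},x_i)<\ell/10$ whenever
$F_{e,s}(x)\le3\ell^2$. Only such points will be used. They correspond to
broken geodesics $\gamma\colon[0,1]\to M$, whose energy is the first term in
$F_{e,s}$. There $F_{e,s}$ is smooth, with derivatives depending continuously
on $e$. Translating $a$ is the same as moving $e$ in the compact set $\cH$, and
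this will replace compactness of $P$.

Suppose that $\gamma=\Psi_e(\gamma_1,\gamma_2)$ for a curve in
$\Pi\times\bar N$ from $(a,o)$ to $(a+TX+u^\Pi,\exp_ou^\perp)$. Then
\begin{equation}\label{lift}
F_{e,s}(x)=\frac12\int_0^1\left(|\gamma_1'-TX|^2+|\gamma_2'|^2\right)dt+\phi_s(u).
\end{equation}
In particular $F_{e,s}=0$ on the \emph{straight} curves
$t\mapsto\pi(e\cdot(a+tTX))$. Call a path in $P$ \emph{admissible} for $e$ if
it starts at a straight curve and ends at a point with $u=0$ and
$F_{e,s}<-2\ell^2$. This does not depend on $s$. Let $c(s)$ be the infimum of
$\max F_{e,s}$ over all $e\in\cH$ and all admissible paths.

\begin{lem}\label{level}
Given a small $\delta>0$, for all large $T$ we have
$2\ell^2\le c(s)\le2(\ell+\delta)^2$ for every $s\in[1/8,1/4]$.
\end{lem}
\begin{proof}
For the upper bound take $e=e_0\cdot o$ and consider the ruled surface
$h(\tau,\zeta)=\pi(e\cdot\tau X\cdot\zeta Z)$, $0\le\zeta\le\ell+\delta$. Its
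coordinate fields are orthogonal, $|\partial_\zeta h|=1$, and
$|\partial_\tau h|\le1$. By our assumption $X$ is not split at $h(0,\ell)$. So
by Lemma~\ref{ext} and Berger's theorem there are $\tau_0$ and $\eta>0$ such
that $|\partial_\tau h|^2\le1-\eta$ whenever $|\tau-\tau_0|\le\eta$ and
$\zeta\ge\ell+\delta-\eta$. The curves
$$
t\mapsto h\big(\tau_0+(t-\tfrac12)T,\ \lambda\min\{2t,2-2t\}\big),
\qquad 0\le\lambda\le\ell+\delta,
$$
have energy at most $T^2/2+2\lambda^2$. For $\lambda=\ell+\delta$ and large $T$
this bound improves by $\eta^2T$. Inscribed broken geodesics have no more
energy, and so give the required admissible path.

For the lower bound, take an admissible path with $F_{e,s}\le3\ell^2$. A curve
that lifts to $\Pi\times N$ as in \eqref{lift} has
$F_{e,s}\ge\phi_s>-2\ell^2$. So there is a first curve in the path that does
not lift in this way. It lifts to $\Pi\times\bar N$ and meets
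$\Pi\times\partial N$. By \eqref{lift} and \eqref{billiard}, at this curve
\[
F_{e,s}\ge\tfrac12|u^\Pi|^2+\tfrac12L(u)^2+\phi_s(u)\ge2\ell^2 .\qedhere
\]
\end{proof}

The function $c(s)$ is nonincreasing and Lipschitz. If $\delta$ is small
enough, Lemma~\ref{level} provides $T$ and $s\in(1/8,1/4)$ with
\begin{equation}\label{struwe}
c'(s)>-(\ell/8)^2
\end{equation}
and $c(s)<3\ell^2$. We fix them, and write $c=c(s)$ and $F=F_e=F_{e,s}$. We
will contradict \eqref{struwe} by showing that the level $c$ can be avoided in
the region $|u|\le\ell/8$. From now on, a \emph{critical point} means a
critical point of $F$ with $F=c$ and $|u|<\ell/4$.

\medskip
Let $x$ be a point with $|u|<\ell/4$, and let $A\in\Pi$ with $|A|\le\ell/20$.
Transport $A$ along $\gamma$ to a field $A(t)$, and define $x^A\in P$ by
replacing $a$ with $a+A$ and each $x_i$ with $\exp_{x_i}A(i/m)$. The vector
$\xi_A=\frac d{d\tau}\big|_0x^{\tau A}$ is linear in $A$. Along $x^{\tau A}$
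the energy has derivative zero at $\tau=0$ and, by Berger's theorem, never
exceeds its initial value. The coordinate $u$ moves on a geodesic of
$\Pi\times N$ with velocity $A(1)-A$, where $\Pi$ is viewed at $x_m$ as tangent
to the first factor. Hence
\begin{equation}\label{push}
F(x^A)\le F(x)+dF_x(\xi_A)-\tfrac1{16}|A(1)-A|^2 .
\end{equation}
At a critical point $\gamma$ is a smooth geodesic. We denote by $w\in\R^n$ its
initial velocity in the frame $e\cdot a$, and set
$$
\Lambda(x)=\{A\in\Pi: K(A(t),\gamma'(t))=0\text{ for all }t,\ \ A(1)=A\}.
$$
This is a subspace, and the second variation formula gives
\begin{equation}\label{hess}
\begin{aligned}
&\xi_A\in\ker\Hess F&&\text{if }A\in\Lambda(x),\\
&\Hess F(\xi_A,\xi_A)<0&&\text{if }A\notin\Lambda(x).
\end{aligned}
\end{equation}
If equality $F(x^A)=F(x)$ holds at a critical point, then the curves
$x^{\tau A}$, $0\le\tau\le1$, form an affine strip and $A(1)=A$. They are then
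critical points with the same $w$ and $u$, and $A$ lies in $\Lambda$ at each of
them.

For fixed $e$ and $w$, a critical point is determined by $a$, and we will
regard it as a point of $\Pi$. On a segment of such points whose direction $A$
lies in $\Lambda$ at every point, the variation field is the parallel field
$A(t)$. So the geodesics form an affine strip and $u$ is constant.

\begin{lem}\label{noray}
No ray in $\Pi$, with direction $A\neq 0$, consists of critical points with the
same $w$ and with $A\in\Lambda$.
\end{lem}
\begin{proof}
Translating along the ray and passing to a limit in $\cH$, we obtain a full
line with this property. So at some critical point $A$ slides along $\gamma$
and $A(1)=A$. By Lemma~\ref{ext}, $A$ stays split along all of $\gamma$.

On the other hand, the first variation in $u$ and $a$ shows that $\gamma'(0)$
and $\gamma'(1)$ both have $\Pi$-component $TX+2su^\Pi$, and that the
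$N$-component of $\gamma'(1)$ is that of $-\nabla\phi_s$. Thus $w=TX+w'$ with
$w'=2su^\Pi+w^\perp$ and $\ell<|w^\perp|<3\ell$. If $\Pi$ stayed split along
$\gamma$, we would have $\gamma(1)=\pi(e\cdot(a+TX)\cdot w')$. Since
$|w'|<r_0$ this would force $w'=u$, which is impossible. Let then $t_1\le1$ be
the first time at which $\Pi$ is not split. The frame at $\gamma(t_1)$ is
$e\cdot(a+t_1w^\Pi)\cdot t_1w^\perp$. It is the end of the exit path
$(o,t_1w^\perp)$, of length less than $2\rho$, at a frame in the closure of
$e_0\cdot\Pi$. By our assumption $A$ is not split there, a contradiction.
\end{proof}

Call a critical point \emph{stable} if $\Hess F\ge0$, and \emph{unstable}
otherwise. At a stable point $\Lambda=\Pi$ by \eqref{hess}. We will use
coordinates $(a,p,\zeta)$ on $P$, where $x_1=\pi(e\cdot a\cdot p)$ and
$\zeta=(u,x_2,\dots,x_{m-1})$. At a critical point $p=w/m$. Observe that
$x\mapsto x^A$ does not change $p$, since the first segment of $\gamma$ lies in
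the product region.

\begin{lem}\label{stable}
Let $x$ be a stable critical point, with $p=p_0$. Its component $D$ in the set
of stable critical points with the same $w$ is a compact convex subset of
$\Pi$, on which $u$ is constant. Moreover, $D$ has arbitrarily small
neighborhoods in $P$ of the form $U\times B\times B'$, in the variables $a$,
$p$ and suitable coordinates for $\zeta$, with $U$, $B$, $B'$ open and convex,
on whose closure:
\begin{enumerate}[$(a)$]
\item $F$ is strictly convex in $\zeta$, with an interior minimum $G(a,p)$;
\item $G$ is concave in $a$, $G(\cdot,p_0)\le c$, and at critical points
$$\partial_A^2G\le\Hess F(\xi_A,\xi_A);$$
\item the stable critical points with $p=p_0$ are those in $D$.
\end{enumerate}
Part $(a)$ and the concavity of $G$ persist for all frames in $\cH$ near $e$.
\end{lem}
\begin{proof}
A vector on which $\Hess F$ vanishes at $x$ lies in its kernel, and so is a
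Jacobi field. If its $a$ and $p$ components are zero, it vanishes at $x_0$ and
$x_1$, hence identically. Thus $\Hess F$ is positive definite in $\zeta$, and
near $x$ the implicit function theorem gives $(a)$, with $G$ smooth. If $y$ is
the minimum point over $(a,p)$, then by \eqref{push}
$$
G(a+A,p)\le F(y^A)\le G(a,p)+dF_y(\xi_A).
$$
This gives $(b)$, since $G(\cdot,p_0)$ has a critical point with value $c$.

Near $x$, a point $a$ is a stable critical point with $p=p_0$ if and only if
$G(a,p_0)=c$ and
$$
G(a+A,p_0+b)\ge c-o(|A|^2+|b|^2).
$$
By $(b)$, the set of these $a$ is convex, and $u$ is constant on it because
$\Lambda=\Pi$. So $D$ is closed, connected and locally convex, and hence convex
by the Tietze--Nakajima theorem \cite{Va}. It is bounded by Lemma~\ref{noray}.
The same local description along the compact set $D$ gives the neighborhood,
and the argument applies equally to nearby frames.
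\end{proof}

In such a neighborhood we identify $a\in U$ with the minimum point over
$(a,p_0)$.

Now let $P'\subset P$ be a \emph{slab}, by which we mean the set where $u$ lies
in a given open ball contained in $\{|u|<\ell/4\}$. A point of $P'$ with $F=c$
is \emph{separating} if each of its neighborhoods meets at least two path
components of $P'\cap\{F<c\}$. Separating points are critical, and form a
closed subset of $P'$.

Let $x$ be unstable and $\alpha$ a curve through $x=\alpha(0)$ with
$(F\circ\alpha)''(0)<0$. Choose a small coordinate cylinder around $x$ with
axis $\alpha$, such that $F$ is strictly concave in the axial direction and
$F<c$ on both ends. From each point of the cylinder we can reach one of the
ends without increasing $F$. So $x$ is separating if and only if $\alpha(\tau)$
and $\alpha(-\tau)$, for small $\tau>0$, lie in different components.

\begin{lem}\label{nonsep}
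No unstable critical point is separating.
\end{lem}
\begin{proof}
Suppose that $x$ is unstable and separating, and take $\alpha$ as above. Since
$\dim\Pi=2$, there is $A\ne0$ with $\Hess F(\alpha'(0),\xi_A)=0$. For every
small $A$ satisfying this equation we have
$dF_{\alpha(\tau)}(\xi_A)=O(\tau^2|A|)$, and so by \eqref{push}
$$
F(\alpha(\tau)^A)<c\qquad\text{for small }\tau\ne0 .
$$
The same holds for all smaller multiples of $A$. As $x$ is separating, it
follows that $F(x^A)=c$ and that $x^A$ is separating. In particular
$A\in\Lambda(x)$. Taking \eqref{hess} into account, we have shown:
\begin{itemize}
\item[$(*)$] At an unstable separating point $\Lambda\ne0$, and for each small
$A\in\Lambda$ the point $x^A$ is separating, has the same $w$, and has
$A\in\Lambda(x^A)$.
\end{itemize}

Fix $0\ne A\in\Lambda(x)$, and let $l\subset\Pi$ be the line through $x$ with
direction $A$. Let $I\subset l$ be the maximal interval containing $x$ which
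consists of critical points with the same $w$ and with $A\in\Lambda$, each of
them stable or separating. It is closed, and by Lemma~\ref{noray} it has an
endpoint. By $(*)$ this endpoint is stable. Let $D$ and $U$ be given at that
point by Lemma~\ref{stable}, with the neighborhood contained in $P'$. Since $I$
contains an unstable point, there is a point $a_1\in I\cap(U\setminus D)$. It
is unstable and separating. We will obtain a contradiction by showing that
$l\cap U\subset I$.

Assume first that $\Lambda(a_1)=\Pi$. Let $S$ be the set of separating points
in $U\setminus D$ with $\Lambda=\Pi$. It is closed in $U\setminus D$. By $(*)$,
all points near a point of $S$ are separating. So $G(\cdot,p_0)=c$ there, and
$\Lambda=\Pi$ by Lemma~\ref{stable}$(b)$ and \eqref{hess}. Thus $S$ is also
open. Since $U\setminus D$ is connected, $S=U\setminus D$, and hence
$l\cap U\subset I$.

Assume now that $\Lambda(a_1)=\R A$, and take $0\ne A'\in\Pi$ orthogonal to
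$A$. Then $\partial_{A'}^2G<0$ at $a_1$. The set $\{G(\cdot,p_0)=c\}$ is convex
and, by $(*)$, contains a segment of $l$ around $a_1$. It is therefore
contained in $l$. So $F<c$ on the two halves of $U\setminus l$, and they lie in
different components because $a_1$ is separating. Consequently $G=c$ on
$l\cap U$, and all of its points are separating. They have $p=p_0$ and
$\partial_A^2G=0$, so that $A\in\Lambda$. Again $l\cap U\subset I$.
\end{proof}

It remains to deform admissible paths. A \emph{box} for the slab $P'$ is an
open set $\mathcal T\times O\subset\cH\times P'$ for which there is $\e>0$ such
that, for every $e\in\mathcal T$:
\begin{enumerate}[$(i)$]
\item any two points $y,y'\in O$ are joined by a path in $P'$ on which
$F_e\le\max\{F_e(y),F_e(y'),c-\e\}$;
\item if $O$ contains a stable critical point of $F_e$, it contains the whole
set $D$ through that point.
\end{enumerate}

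\begin{lem}\label{box}
Every $(e,x)\in\cH\times P'$ with $F_e(x)\le c$ lies in a box for $P'$. If it
lies in two boxes $\mathcal T_1\times O_1$ and $\mathcal T_2\times O_2$, for
possibly different slabs, then $O_1\cap O_2$ contains a point with $F_e<c$.
\end{lem}
\begin{proof}
Suppose first that $x$ is not a stable critical point. Then it is a limit of
points with $F_e<c$, which gives the second statement. If $F_e(x)<c$ or $x$ is
regular, a small coordinate cylinder satisfies $(i)$. If $x$ is unstable, use
the cylinder described before Lemma~\ref{nonsep}. By that lemma its two ends
are joined by a path in $P'\cap\{F_e<c\}$, which gives $(i)$. All of this
persists for frames near $e$. Since stability is a closed condition, these
boxes can be chosen without stable critical points.

Let now $x$ be stable, and take $O=U\times B\times B'$ as in
Lemma~\ref{stable}. The points of $U\setminus D$ have $F_e\le c$ and are not
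stable critical points. They are therefore limits of points with $F_e<c$, and
with $(ii)$ this gives the second statement.

For the same reason, the circle $\partial U$ is covered by finitely many boxes
of the first kind. Any two of these that share a point of the circle also share
a point with $F_e<c$. As the circle is connected, their union satisfies $(i)$
for frames near $e$. Shrink $B$ and $\mathcal T$ so that, for all frames in
$\mathcal T$, the minimum points over $\partial U\times B$ lie in this union.
Starting from any point of $O$, we can first descend to the minimum in $\zeta$,
and then move along a ray in $\Pi$ until we reach $\partial U$, without
increasing $F$. The last step uses the concavity of $G$. This proves $(i)$.
Finally, a set $D'$ as in Lemma~\ref{stable} which meets $O$, for a frame in
$\mathcal T$, is connected and consists of minimum points with constant $p$. It
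cannot reach $\partial U\times B$, where there are no stable critical points.
This proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The set of $(e,x)$ with $F_e(x)\le c$ and $|u|\le\ell/5$ is compact modulo
translations. Cover it by the translates of finitely many relatively compact
open subsets of boxes, for slabs of radius $\ell/100$. We call these the small
sets. By compactness and Lemma~\ref{box}, there is $\e\in(0,\ell^2)$ with the
following three properties. Condition $(i)$ holds with this $\e$ in all of the
boxes. The small sets cover $\{F\le c+\e,\ |u|\le\ell/5\}$. And if $(e,x)$ lies
in two small sets and $F_e(x)\le c+\e$, then the two boxes share a point
$(e,y)$ with $F_e(y)\le c-\e$.

Given $0<\e'<\e$, take $e$ and an admissible path with $F_e\le c+\e'$. Its part
in $\{|u|\le\ell/6\}$ is covered by finitely many disjoint arcs contained in
$\{|u|\le\ell/5\}$, whose endpoints either have $|u|\ge\ell/6$ or are ends of
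the path. Divide each arc into at least two pieces, each lying in a small set.
Replace every interior division point by a point $y$ as above, and join
consecutive points using $(i)$. The new path still has $F_e\le c+\e'$. On the
new arcs, $F_e$ can exceed $c-\e$ only on a first or last piece, and only where
$|u|\ge\ell/6-\ell/50>\ell/8$. Hence $F_e\le c-\e$ wherever $|u|\le\ell/8$.

Since $F_{e,s+h}=F_e-h|u|^2$, we obtain for small $h>0$
$$
c(s+h)\le\max\{c-\e,\ c+\e'-h(\ell/8)^2\}.
$$
Letting first $\e'\to0$ and then $h\to0$ contradicts \eqref{struwe}.
\end{proof}

\section{Obtuse angles and the proof of Theorem~\ref{A}}\label{proofA}

Let $V\subset\R^n$ be split at some frame. By Lemma~\ref{sub}$(d)$ it is split
on the closure of the $V$-orbit of this frame. By Zorn's lemma this closure
contains a \emph{$V$-minimal set} $\cH$, that is, a compact invariant set in
which all orbits are dense.

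If $V$ stays split along $\omega$ from $e\in\cH$, then \eqref{commute} and
upper semicontinuity give $f_W(e'\cdot\omega)\ge f_W(e\cdot\omega)$ for all
$e'\in\cH$ and $0\ne W\subset V$. In particular $V$ stays split along $\omega$
from $e'$ as well, and by symmetry equality holds. By continuity it also holds
for exit paths. So $f_V$, its realizing directions, and the exit paths for $V$
are the same at all frames of $\cH$. So is the subspace $S(\omega)\subsetneq V$
of vectors that are still split at the end of an exit path $\omega$, given by
Lemma~\ref{sub}$(a)$.

\begin{prop}\label{obtuse}
Let $\cH$ be a $V$-minimal set with $0<f_V<\infty$, let $v$ be a realizing
direction, and let $\e>0$. Then there is a hyperplane $V'\subset V$ such that
$\la v,v''\ra\le\e$ whenever $v''$ is a realizing direction of a nonzero
subspace $V''\subset V'$ at a frame of $\cH$.
\end{prop}
\begin{proof}
Put $\rho=f_V$, fix $0<d<\min\{\rho,r_0/4\}$, and let $\delta>0$ be much
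smaller than $d$. Consider the exit paths for $V$ that consist of
$(\rho-\delta)v$ followed by a path of length less than $2\delta$. The path
$\rho v$ is one of them. Choose one, $\omega$, for which $V'=S(\omega)$ has
maximal dimension.

We claim that $V'$ is a hyperplane. Otherwise there is a plane $\Pi\subset V$
with $\Pi\cap V'=0$. Let $\omega_1$ be obtained from $\omega$ by removing a
final piece of tiny length $\delta_1$. For $e\in\cH$ we have
$0<f_\Pi(e\cdot\omega_1)\le\delta_1$, and the closure of
$e\cdot\omega_1\cdot\Pi$ lies in $\cH\cdot\omega_1$. Proposition~\ref{key}
provides a path $\omega_2$ of length less than $2\delta_1$ such that
$\omega_1\omega_2$ is an exit path for $\Pi$ at a frame of $\cH$, at whose end
some vector of $\Pi$ is split. An initial part $\omega'$ of $\omega_1\omega_2$
is an exit path for $V$, and $S(\omega')\cap\Pi\ne0$. If $\delta_1$ is small,
then $\omega'$ belongs to our family of paths, and $S(\omega')\supset V'$
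because $f$ is Lipschitz. This contradicts maximality.

Now fix $V''$, $v''$ and a frame as in the statement. Put $\beta=\la v,v''\ra$,
which we may assume to be positive, and write $f$ and $f''$ for $f(V)$ and
$f(V'')$. Let $y$ be the end of $(\rho-d)v$. At the end of $\omega$ we have
$f=0<f''$. So there is a point $y'$ on $\omega$, close to its end, where
$$
0<f(y')<2\delta\qquad\text{and}\qquad f(y')\le\delta f''(y').
$$
By Lemma~\ref{convex}, $V$ stays split along the minimal geodesic from $y$ to
$y'$. Denote its length by $\lambda\le d+\delta$ and its final unit tangent by
$Y$. Let $\nu$ and $\nu''$ be realizing directions of $V$ and $V''$ at $y'$.
Lemma~\ref{concave}, applied backwards along this geodesic, gives
$$
d=f(y)\le f(y')+\lambda\la\nu,Y\ra,\qquad
f''(y)\le f''(y')+\lambda\la\nu'',Y\ra .
$$
The function $f''$ is concave along $tv$, $0\le t<\rho$, with slope at most
$-\beta$. Therefore $f''(y')\le f''(y)-\beta(d-\delta)+2\delta$. It follows
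that
$$
\la\nu,Y\ra\ge1-O(\delta/d),\qquad\la\nu'',Y\ra\ge\beta-O(\delta/d),
$$
with absolute constants. But $\la\nu,\nu''\ra\le\delta$ by Lemma~\ref{angle}.
Hence $\beta\le\delta+O(\sqrt{\delta/d})$, which is at most $\e$ if $\delta$
was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We can assume that $n>3k$. There are at most $2k$ unit vectors in $\R^k$ with
pairwise nonpositive inner products. By compactness, there is $\e>0$ such that
the same holds for unit vectors with pairwise inner products at most $\e$.

The cylinder gives a subspace $V_0\subset\R^n$ of dimension $n-k$ and a
$V_0$-minimal set $\cH_0$ on which it is split. Suppose that $V_j\ne0$ and a
$V_j$-minimal set $\cH_j\subset\cH_0$ have been chosen, and that
$f_{V_j}<\infty$ on $\cH_j$. Take a realizing direction $v_j$, let
$V_{j+1}\subset V_j$ be the hyperplane in Proposition~\ref{obtuse}, and choose
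a $V_{j+1}$-minimal set $\cH_{j+1}\subset\cH_j$.

By Lemma~\ref{angle} all $v_j$ lie in $V_0^\perp\cong\R^k$, and by construction
$\la v_i,v_j\ra\le\e$ for $i<j$. So the process stops at some $j\le2k$. Since
$\dim V_j=n-k-j\ge n-3k>0$, it stops because $f_{V_j}=\infty$. The universal
cover of $M$ then splits off $\R^{n-k-j}$.
\end{proof}

\section{Manifolds with degenerate Ricci tensor}\label{ricci}

Let $\Gamma=\{Y:R(Y,\cdot)=0\}$ be the nullity of the curvature tensor. If
$\Ric(Y,Y)=0$, then $K(Y,W)=0$, and so $R(Y,W)W=0$, for all $W$. Polarization
and the Bianchi identity then give $Y\in\Gamma$. Thus $\Gamma=\ker\Ric$.

Let $U$ be the open set where $\dim\Gamma$ is minimal. On $U$ the distribution
$\Gamma$ has complete, flat, totally geodesic leaves \cite{Ma}. If $\Gamma$ is
parallel on $U$, the components of $U$ are twisted cylinders with these leaves,
by the semi-global de Rham theorem in \cite[Section 2]{FZ1}. So Theorem~\ref{B}
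follows from Theorem~\ref{A} and the next result. It is the analogue in
nonnegative curvature of the theorem in \cite{GZ}, and its proof extends the
recurrence argument of \cite{FZ1}.

\begin{prop}\label{parallel}
The distribution $\Gamma$ is parallel on $U$.
\end{prop}
\begin{proof}
For $T\in\Gamma$ consider the splitting tensor
$C_TX=-(\nabla_XT)_{\Gamma^\perp}$, which vanishes on $\Gamma$. Along a
geodesic in a leaf with tangent $T$, and in a parallel frame, it satisfies
$C'=C^2$. Hence $C(t)=C_0(I-tC_0)^{-1}$ for all $t\in\R$; see
\cite[Section 3]{FZ1}. The geodesic flow on the unit sphere bundle of
$\Gamma|_U$ has divergence $-\tr C_T$, and so has Jacobian $\det(I-tC_0)$. This
is a positive polynomial in $t$. The total volume is finite, so by Fatou's
lemma it is constant. Thus $C_T$ is nilpotent and the flow preserves volume. By
Poincar\'e recurrence, any continuous tensor field on $U$ which is polynomial
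along all these geodesics is parallel along the leaves.

The second Bianchi identity gives
$$
(\nabla_TR)(X,W)=R(C_TX,W)+R(X,C_TW).
$$
So along a geodesic $R_t(X,W)=R_0((I-tC_0)^{-1}X,(I-tC_0)^{-1}W)$, which is a
polynomial. Therefore
\begin{equation}\label{skew}
R(C_TX,W)+R(X,C_TW)=0 .
\end{equation}
Next, let $S$ be any tensor field that is parallel along the leaves. Since
$R(T,X)=0$, we have $\nabla^2_{T,X}S=\nabla^2_{X,T}S=\nabla_{C_TX}S$. Hence
$(\nabla S)_t=(\nabla S)_0\circ(I-tC_0)^{-1}$ is a polynomial. It follows that
$\nabla S$ is again parallel along the leaves, and that $\nabla_{C_TX}S=0$.

Apply this repeatedly, starting with the orthogonal projection $\cP$ onto
$\Gamma$. Let $\mathcal A$ be the set of local vector fields $Y$ with
$\nabla_Y\nabla^j\cP=0$ for all $j\ge0$. We have shown that
$C_TX\in\mathcal A$. Put $\Delta=\{W:\nabla_W\cP=0\}$, and observe that $C_T$
vanishes on $\Delta$. For $Y\in\mathcal A$ we have three facts. First,
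differentiating $\nabla_Y\nabla^j\cP=0$ along $Y$ gives
$\nabla_YY\in\mathcal A$. Second, $\nabla_Y$ preserves the fields with values
in $\Delta$, because $\nabla_Y\nabla\cP=0$. Third, $\nabla_WY\in\Delta$ for
every $W$, because $R(W,Y)$ commutes with $\cP$ and so
$$
\nabla_{\nabla_WY}\cP=-\nabla^2_{W,Y}\cP=-\nabla^2_{Y,W}\cP=0 .
$$
Together they imply that
$$
R(W,Y)Y=\nabla_W\nabla_YY-\nabla_Y\nabla_WY-\nabla_{[W,Y]}Y\in\Delta .
$$
Now take $Y=C_TX$. By \eqref{skew}, the symmetric operator $R(\cdot,Y)Y$
vanishes on $\Delta$. Since its image lies in $\Delta$, it is zero. Thus
$\Ric(Y,Y)=0$, and $Y\in\Gamma\cap\Gamma^\perp=0$.
\end{proof}

The proof of Theorem~\ref{C} is independent of the previous sections. It rests
on the observation that the total Gauss--Bonnet curvatures cannot increase
under the Ricci flow when the curvature operator is nonnegative.

\begin{proof}[Proof of Theorem~\ref{C}]
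By the splitting theorem the universal cover is $Q^q\times\R^{n-q}$, with $Q$
compact and simply connected; see \cite{CG}. Write the curvature operator of
$Q$ at a point as $\sum_a\omega_a\otimes\omega_a$, with
$\omega_a\in\Lambda^2TQ$, and set
$$
h_j=\sum|\omega_{a_1}\wedge\dots\wedge\omega_{a_j}|^2,\qquad
E_j(v,v)=\sum|v\wedge\omega_{a_1}\wedge\dots\wedge\omega_{a_j}|^2 .
$$
Up to a common positive constant, these are the $2j$-th Gauss--Bonnet curvature
and its Einstein--Lovelock tensor. For any variation of the metric,
$\frac d{dt}\int h_j=\frac12\int\la E_j,\dot g\ra$; see \cite{La}. The Ricci
flow $g_t$ preserves nonnegativity of the curvature operator \cite{Ha}. Along
it we thus have $h_j\ge0$, $E_j\ge0$, and
$$
\frac d{dt}\int_Qh_j=-\int_Q\la E_j,\Ric\ra\le0 .
$$
Take $j=\lfloor k/2\rfloor+1$. At $t=0$ all $\omega_a$ lie in
$\Lambda^2\Gamma^\perp$ and $\dim\Gamma^\perp<2j$, so $h_j=0$. Hence $h_j=0$
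for all $t$.

By Hamilton's strong maximum principle \cite[Section 8]{Ha}, for small $t>0$
the image of the curvature operator of $g_t$ is invariant under parallel
transport. So it is the holonomy algebra $\mathfrak h$ of $g_t$. The equation
$h_j=0$ now says that $\omega^j=0$ for all $\omega\in\mathfrak h$. In other
words, each element of $\mathfrak h$ has rank at most $2\lfloor k/2\rfloor$.

It remains to see that, on an irreducible de Rham factor of $(Q,g_t)$ of
dimension $d$, a generic element of the holonomy algebra has a kernel of
dimension at most $d/3$, with equality only for $d=3$. This kernel is the fixed
space of a maximal torus. By the Berger--Simons theorem, either the holonomy
group is transitive on the unit sphere or the factor is a symmetric space
$G/K$; see \cite[Chapter 10]{Be}. In the first case the torus has finitely many
fixed points on the sphere. So the kernel has dimension at most one, and it is
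zero if $d=2$. In the second case its dimension is $\rk G-\rk K$. This is
nonzero only for the following spaces, for which we list the pair
$(\rk G-\rk K,\,d)$:
\begin{itemize}
\item simple groups of rank $r$, with $(r,d)$, where $d>3r$ except for $SU(2)$;
\item $SU(m)/SO(m)$, $m\ge3$, with $(\lfloor(m-1)/2\rfloor,\,(m-1)(m+2)/2)$;
\item $SU(2m)/Sp(m)$, with $(m-1,\,(m-1)(2m+1))$;
\item real Grassmannians of odd dimension $d\ge3$, with $(1,d)$;
\item two quotients of $E_6$, with $(2,26)$ and $(2,42)$.
\end{itemize}
The claim holds in each case. Adding over the factors we get
$2q/3\le2\lfloor k/2\rfloor$. If equality holds, all factors are compact,
simply connected, nonnegatively curved 3-manifolds, and hence are diffeomorphic
to $\Sph^3$ by \cite[Theorem 1.2]{Ha}.
\end{proof}

\begin{rems*}
$a)$ If the Ricci tensor has rank at most three, the curvature operator is
supported on $\Lambda^2\Gamma^\perp$, all of whose elements are decomposable.
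This is why the two curvature conditions agree for $k\le3$.

\smallskip
$b)$ For real analytic metrics no dimensions are lost. The local parallel
fields given by Proposition~\ref{parallel} extend to the universal cover, which
thus splits off $\R^{n-k}$. In particular, a compact analytic manifold with
nonnegative sectional curvature and finite fundamental group has positive Ricci
curvature on an open dense set. Some curvature assumption is needed here, since
\cite{GG} contains a compact irreducible locally homogeneous 5-manifold with
nullity one.

\smallskip
$c)$ We expect the bound $q\le3\lfloor k/2\rfloor$ to hold under nonnegative
sectional curvature alone. For $k\ge4$ the proof above does not apply, since
the Ricci flow need not preserve this condition. We also do not know whether
Theorem~\ref{A} remains true for a single complete flat totally geodesic
submanifold of codimension $k$ which has no product neighborhood.
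\end{rems*}

\end{document}
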